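\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
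\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{\bfseries\Large Long-time dynamics of a randomly forced\\
Navier--Stokes--Cahn--Hilliard system:\\[0.5ex]
Emulsification and persistence of capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We study two incompressible fluids with equal densities and viscosities in a periodic box, driven by smooth Gaussian kicks. The velocity solves the two-dimensional Navier--Stokes equations at an arbitrary Reynolds number, or the three-dimensional time-dependent Stokes equations, and the interface acts back on it through the capillary force. On bounded time intervals, the capillary energy vanishes with the surface tension $\sigma$. We prove that this fails in the long run.
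First, over time intervals longer than a multiple of $1+\log(1/\sigma)$, the interfacial area exceeds $c/\sigma$ for a positive fraction of times and realizations, uniformly for small interface width and mobility. This is one half of Taylor's law for the drop size in an emulsion. Second, however small $\sigma$ is, the capillary force remains of order one unless the mixture is fragmented down to the microscopic scale.
The proofs combine a relative energy inequality, the Lagrangian chaos of the single-phase flow, and a logarithmic length functional that is stable under the feedback of the interface.
\end{small}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

A binary mixture governed by the Cahn--Hilliard equation coarsens and approaches an equilibrium. This remains true if the mixture is coupled to a viscous flow on which no external force acts \cite{Ab09,AGG}. For a bulk-surface convective Cahn--Hilliard system, Knopf, Poiatti, Stange and Yayla \cite{KPSY} recently proved that a prescribed velocity does not change this picture, provided that it dies out fast enough. They were motivated by the long-time behavior of two-phase flow models that contain the convective equation as a subsystem. In many applications of such models, however, the fluid is driven at all times and the velocity is itself an unknown. The mixture then forms an emulsion, and the basic question is how fine this emulsion is.

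The expected answer goes back to Taylor \cite{Tay}. A drop of radius $r$ breaks up when the viscous stress exceeds the capillary pressure $\sigma/r$. The same balance applies to drops below the dissipation scale of a turbulent flow \cite{Kol,Hin}. For a fixed viscosity and a fixed force, the drop size should therefore be of order $\sigma$ as $\sigma\to0$, and the interfacial area should be of order $1/\sigma$. Consequently, the capillary energy should \emph{not} vanish with the surface tension. The arrest of coarsening behind this prediction has been observed in simulations of the forced two-dimensional Navier--Stokes--Cahn--Hilliard system \cite{BBCV}.

We consider this system (\emph{Model H}) on the $d$-dimensional torus $\T$ in the form
\begin{subequations}\label{H}
\begin{align}
&\partial_t u+\iota\,(u\cdot\nabla)u-\nu\Delta u+\nabla p
=-\sigma\varepsilon\Div(\nabla\phi\otimes\nabla\phi)+\sum_{n\ge1}\eta_n\,\delta(t-n),\\
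&\Div u=0,\\
&\partial_t\phi+\Div(\phi u)=\Div(M\nabla\mu),\\
&\mu=\sigma\big(-\varepsilon\Delta\phi+\varepsilon^{-1}F'(\phi)\big).
\end{align}
\end{subequations}
Here, $u$ is the velocity, $p$ the pressure, $\phi$ the phase field and $\mu$ the chemical potential. The parameters $\nu$, $\sigma$, $\varepsilon$ and $M$ are the viscosity, the surface tension (up to a constant factor), the interface width and the mobility. The choice $\iota=1$ gives the Navier--Stokes equations, and $\iota=0$ gives the Stokes equations. The kicks $\eta_n$ are independent, identically distributed, smooth Gaussian fields. Forces of this type are a standard model in the theory of two-dimensional turbulence \cite{KS}. The main example for the double-well potential is the \emph{Flory--Huggins potential}
\[
F(s)=\tfrac{\Theta}{2}\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac{\Theta_c}{2}s^2+\mathrm{const},
\qquad 0<\Theta<\Theta_c,
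\]
normalized by $\min F=0$. The \emph{interfacial area} and the \emph{total energy} are
\begin{equation}\label{PE}
P=\int_\T\frac\varepsilon2|\nabla\phi|^2+\frac1\varepsilon F(\phi)\dd x,
\qquad E=\frac12\int_\T|u|^2\dd x+\sigma P .
\end{equation}
We call $\sigma P$ the \emph{capillary energy}. Between two kicks, regular solutions satisfy
\begin{equation}\label{EID}
\frac{\mathrm d}{\mathrm dt}E+\int_\T\nu|\nabla u|^2+M|\nabla\mu|^2\dd x=0 .
\end{equation}

\paragraph{Main results, obstacles, and new ideas.}
Rigorous bounds on the length scale of a demixing fluid originate in the work of Kohn and Otto \cite{KO}. Their method was extended to viscous mixtures by Brenier, Otto and Seis \cite{BOS} and by Otto, Seis and Slep\v cev \cite{OSS}. These results concern unforced systems, whose energy decreases. For a prescribed velocity, numerical studies show that chaotic stirring arrests coarsening \cite{BBK}, and rigorous results describe homogenization or dimensional reduction by strong flows \cite{OT,FFIT,FFHMQ}. There the mixture does not act on the fluid, so the balance behind Taylor's law is absent. We are not aware of an earlier proof of a Taylor-type bound for a forced two-phase flow.

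The main obstacle is that capillarity opposes stretching. The velocity depends on the interface and could conceivably unmix it. Moreover, the energy controls this feedback only in $L^2_tH^1_x$, so the velocity need not be Lipschitz continuous uniformly in the parameters. Finally, at high Reynolds number the velocity does not stay close to any reference flow for long.

Let $d=2$, or let $d=3$ and $\iota=0$. The viscosity and the strength of the force are arbitrary but fixed. Our results are the following.
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
\item \textbf{Taylor's bound.} If $\varepsilon\le\sigma\le1$ and $M\le\sigma^2$, then
\[
\frac1T\int_0^T\PP\Big(P(t)\ge\frac c\sigma\Big)\dd t\ge c
\]
for all integers $T\ge c^{-1}\big(1+\log\frac1\sigma+\E E(0)\big)$. The constant $c>0$ does not depend on $\sigma$, $\varepsilon$ or $M$, and it depends on the initial data only through the mean of $\phi$ (Theorem~\ref{THM:1}). In particular, the limits $\sigma\to0$ and $T\to\infty$ do not commute.

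\item \textbf{Persistence of the capillary force.} Let $\ell=\max\{\varepsilon,\sqrt M\}$ be the microscopic length of the model. For every $\sigma>0$, either the mean interfacial area is at least of order $1/\ell$, or the solenoidal part of the capillary force has a mean square $H^{-1}$ norm bounded below independently of $\sigma$ (Theorem~\ref{THM:2}). For sharp interfaces, the second alternative always holds (Corollary~\ref{COR}).
\end{enumerate}
Both results hold for a class of weak solutions that also allows degenerate mobilities and sharp interfaces. This class is introduced in Section~\ref{SEC:SOL}.

The idea that a field which is stretched exponentially must grow until it acts back on the flow is familiar from the physics of polymer solutions \cite{BFL}. We turn it into a proof by contradiction. If the capillary energy is small, a relative energy inequality shows that $u$ follows a single-phase flow on time windows of fixed length. In Section~\ref{SEC:CHAOS}, we show that this flow is chaotic, following the strategy of Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}. In Section~\ref{SEC:LOG}, we study a functional that measures the logarithm of the length scale of $\phi$. It is a truncated form of the functional of L\'eger \cite{Leg}, and it is stable under perturbations of the velocity in $L^1_tH^1_x$. We show that a chaotic flow decreases its expectation at a fixed rate. This step adapts the microlocal approach of Bedrossian, Flynn and Punshon-Smith \cite{BFP} and of DeWitt and Dolgopyat \cite{DD}, who work with negative Sobolev norms. As the functional is bounded by a multiple of $\log(1/\sigma)$, we reach a contradiction in Section~\ref{SEC:MAIN}.

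Like the estimates in \cite{KO}, our bounds are one-sided. Their limitations are listed in Remark~\ref{REM:END}.

\section{Notation, assumptions, and preliminaries}

\subsection{Notation}
\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*]
\item The torus $\T=\R^d/(2\pi\Z)^d$ carries the Lebesgue measure normalized to total mass one. We write $\norm{\cdot}_p$ for the norm of $L^p(\T)$, and $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\T)$.

\item $\bH$ is the space of divergence-free $L^2$ vector fields with mean zero, and $\CC=\bH\cap C^\infty$. A set of smooth fields or diffeomorphisms is called \emph{bounded} if each $C^k$ norm is bounded on it. We fix an orthonormal basis $(e_i)$ of $\bH$ consisting of shear flows $y_i\cos(k_i\cdot x)$ and $y_i\sin(k_i\cdot x)$, where $k_i\in\Z^d\setminus\{0\}$ and $y_i\perp k_i$.

\item $S^\alpha$ is the class of smooth symbols $\mathsf a$ on $\T\times\R^d$ whose derivatives of order $l$ in $\xi$, and of any order in $x$, are $O(\langle\xi\rangle^{\alpha-l})$. We set $\Op(\mathsf a)f(x)=\sum_{k}\mathsf a(x,k)\hat f(k)e^{ik\cdot x}$, and we write $\mathsf a(D)$ if $\mathsf a$ does not depend on $x$.
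\end{enumerate}

\subsection{Assumptions}
Assumptions \ref{A1} and \ref{A2} are in force throughout the paper.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} Either $d=2$ and $\iota\in\{0,1\}$, or $d=3$ and $\iota=0$. The viscosity $\nu>0$ is arbitrary.

\item\label{A2} The kicks are $\eta_n=\sum_i b_i\zeta_{n,i}e_i$, where the $\zeta_{n,i}$ are independent standard normal variables. The coefficients $b_i>0$ satisfy
\[
\sum_i|k_i|^{2\alpha}b_i^2<\infty\quad\text{for all }\alpha>0,
\qquad \log b_i=o(|k_i|)\quad\text{as }i\to\infty .
\]
An example is $b_i=b\exp(-|k_i|^{1/2})$ with any $b>0$.
\end{enumerate}
For system \eqref{H}, we additionally assume the following.
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=*]
\item\label{S1} The potential $F\in C([-1,1])$ vanishes at two points $s_-<s_+$, and $F(s)\ge c_F\min_\pm(s-s_\pm)^2$ for some $c_F>0$. The mean $m$ of $\phi$ belongs to $(s_-,s_+)$.
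\end{enumerate}

\subsection{Preliminaries}
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item\label{P1} \emph{The single-phase flow.} Let $S_t$ be the solution operator on $\bH$ of
\[
\partial_tv+\iota\,(v\cdot\nabla)v-\nu\Delta v+\nabla p=0,\qquad\Div v=0 .
\]
The following facts are classical under \ref{A1} (see \cite[Chapter~2]{KS} and \cite{FT}). Solutions satisfy the energy equality and belong to $\CC$ for $t>0$. The map $S_1:\bH\to\bH$ is continuous and compact. The map $w\mapsto S_\cdot w$ from $\CC$ to $C([0,1];\CC)$ is continuous and maps bounded sets to bounded sets. For every $K$, there are $C_K,\rho_K>0$ such that
\begin{equation}\label{SMOOTH}
\int_0^1\norm{\nabla S_tw}_\infty\dd t+\sup_{1/2\le t\le1}\norm{e^{\rho_K|D|}S_tw}\le C_K
\qquad\text{if }\norm{\nabla w}\le K .
\end{equation}
A \emph{single-phase solution} evolves by $S_t$ between integer times and jumps by $\eta_n$ at time $n$.

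\item\label{P2} \emph{The law of the kicks.} The law $\gamma$ of $\eta_1$ has full support in the Polish space $\CC$. Let $|h|_\gamma^2=\sum_ib_i^{-2}(h,e_i)^2$. If $|h|_\gamma<\infty$, then by the Cameron--Martin theorem \cite{Bog} the law $\gamma_h$ of $h+\eta_1$ is equivalent to $\gamma$, and
\begin{equation}\label{CM}
\gamma_h(Y)\le e^{|h|_\gamma^2/2}\,\gamma(Y)^{1/2}\qquad\text{for all Borel sets }Y\subset\CC .
\end{equation}
By \ref{A2}, balls for the norm $|\cdot|_\gamma$ are bounded in $\CC$, and $|h|_\gamma\le C_\rho\norm{e^{\rho|D|}h}$ for every $\rho>0$.

\item\label{P3} \emph{Lyapunov exponents.} Let $z_{n+1}=\mathsf T(\eta_{n+1},z_n)$ be a Markov chain on a Polish space, generated by independent, identically distributed continuous maps, with an ergodic stationary measure $\varpi$. Let $B$ be a measurable $\mathrm{SL}_d(\R)$-valued function with $\log|B^{\pm1}|\in L^1(\varpi)$, and set $B_n=B(z_{n-1})\cdots B(z_0)$. By Oseledets' theorem, $(B_n^\top B_n)^{1/2n}$ converges almost surely. The largest eigenvalue $e^\lambda\ge1$ of the limit is deterministic, and $n^{-1}\log|B_n\xi|\to\lambda$ exactly when $\xi$ is not orthogonal to the corresponding eigenspace.

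For $0<l<d$, let $\Gr_l$ be the Grassmannian of $l$-planes in $\R^d$. A measurable family $(\varrho_z)$ of probability measures on $\Gr_l$ is \emph{invariant} if $B(z)_\#\varrho_z=\varrho_{\mathsf T(\eta,z)}$ for almost all $(\eta,z)$. Suppose that no invariant family exists for any $l$. Then $\lambda>0$ by Ledrappier's form of the Furstenberg criterion (see \cite{Led} and \cite[Section~3]{BBPS}). Moreover, there is no proper invariant measurable subbundle. Hence \cite[Theorem~III.1.2]{Kif} shows that, for $\varpi$-almost every $z_0$ and \emph{every} $\xi\neq0$, we have $n^{-1}\log|B_n\xi|\to\lambda$ almost surely.

\item\label{P4} \emph{Pseudodifferential operators.} Let $X$ be a smooth volume-preserving diffeomorphism of $\T$, and let $U_Xf=f\circ X^{-1}$. For $\mathsf a=\mathsf a(\xi)\in S^\alpha$, the operator
\[
U_X^*\,\mathsf a(D)\,U_X-\Op\big(\mathsf a(DX(x)^{-\top}\xi)\big)
\]
has order $\alpha-1$ \cite[Theorem~18.1.17]{Hor}. If $\mathsf c\in S^0$ is non-negative, then the sharp G\aa rding inequality $\operatorname{Re}(\Op(\mathsf c)f,f)\ge-C\norm{f}_{H^{-1/2}}^2$ holds \cite[Theorem~18.1.14]{Hor}. Both statements are uniform over bounded sets of symbols and diffeomorphisms.
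\end{enumerate}

\section{Admissible solutions and energy estimates}\label{SEC:SOL}

\subsection{The notion of solution}

Only a few properties of system \eqref{H} enter our proofs, and we collect them in a definition. We fix constants $C_0,V_0>0$ and always write $f=\phi-\int_\T\phi\dd x$.

\begin{definition}[Admissible solution]\label{DEF}
Let $\sigma,\ell>0$. A jointly measurable process $(u,\phi,j,\Sigma,P)$ on $[0,\infty)$ is a \textbf{$(\sigma,\ell)$-admissible solution} if \textup{(i)--(iv)} hold almost surely and \textup{(v)} is satisfied.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $u\in L^\infty_{\rm loc}(\bH)\cap L^2_{\rm loc}(H^1)$ and $j\in L^2_{\rm loc}(L^2)$. The field $u$ is weakly continuous on each interval $[n,n+1)$, has weak left limits, and $u(n)=u(n^-)+\eta_n$ for $n\ge1$. The function $\phi$ is weakly continuous in $L^2$, and $|\phi|\le1$. Furthermore, $P(t)\ge0$, and $\Sigma(t)$ is a matrix-valued measure on $\T$.

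\item The equation $\partial_t\phi+\Div(\phi u)=\Div j$ holds in the sense of distributions. Between integer times, the equation
\[
\partial_tu+\iota\Div(u\otimes u)-\nu\Delta u=\Div\Sigma
\]
holds when tested with smooth divergence-free fields.

\item For all $t\ge0$ and $z\in\R^d$,
\begin{equation}\label{GEO}
|\Sigma|(\T)\le C_0\sigma P,\qquad
\norm{f(\cdot+z)-f}^2\le C_0|z|P,\qquad
\norm{f}^2\ge V_0-C_0(\ell P)^{1/2}.
\end{equation}

\item Let $E=\frac12\norm{u}^2+\sigma P$. For every integer $n\ge0$, for $s=n$ and almost every $s\in(n,n+1)$, and for all $t\in(s,n+1]$,
\begin{equation}\label{EIN}
E(t)+\int_s^t\nu\norm{\nabla u}^2+\ell^{-2}\norm{j}^2\dd\tau\le E(s).
\end{equation}
If $t=n+1$, then $u(t)$ is replaced by $u(t^-)$.

\item We have $\E E(0)<\infty$, and the solution does not anticipate the force. This means that, for every $n\ge1$, the solution on $[0,n)$ and the quantities $u(n^-)$, $\phi(n)$, $P(n)$ are measurable with respect to a $\sigma$-algebra $\FF_n$ that is independent of $(\eta_i)_{i\ge n}$.
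\end{enumerate}
The \textbf{capillary force} $g$ is the solenoidal part of $\Div\Sigma$. Its norm is
\[
\norm{g}_{-1}=\sup\Big\{\int_\T\nabla e:\mathrm d\Sigma\;:\;e\in\CC,\ \norm{\nabla e}\le1\Big\}\in[0,\infty].
\]
\end{definition}

\begin{lemma}\label{LEM:GEO}
Suppose that \ref{S1} holds and that $\varepsilon\le\ell$. Let $\phi\in H^1(\T)$ have mean $m$ and satisfy $|\phi|\le1$. Let $P$ be given by \eqref{PE}, and let $\Sigma=-\sigma\varepsilon\nabla\phi\otimes\nabla\phi$. Then \eqref{GEO} holds with $V_0=(s_+-m)(m-s_-)$ and a constant $C_0$ that depends only on $F$.
\end{lemma}

\begin{proof}
The first inequality is immediate. Let $\Psi'=\sqrt{2F}$. Young's inequality gives $\norm{\nabla\Psi(\phi)}_1\le P$, and \ref{S1} gives $|s-s'|^2\le C|\Psi(s)-\Psi(s')|$ for $s,s'\in[-1,1]$. This proves the second inequality. The third one follows from
\[
\norm{f}^2=V_0+\int_\T(\phi-s_-)(\phi-s_+)\dd x,
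\qquad |(\phi-s_-)(\phi-s_+)|\le C\sqrt{F(\phi)},
\]
because $\int_\T F(\phi)\dd x\le\varepsilon P$.
\end{proof}

\begin{remark}\label{REM:EX}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $\ell\ge\max\{\varepsilon,\sqrt M\}$ and $j=M\nabla\mu$. By Lemma~\ref{LEM:GEO}, every non-anticipating weak solution of \eqref{H} with finite mean initial energy is $(\sigma,\ell)$-admissible if it satisfies the usual inequality form of \eqref{EID}. The same holds for a variable, possibly degenerate, mobility $0\le M(\phi)\le\ell^2$.

\item For $d=2$, constant mobility and the Flory--Huggins potential, such weak solutions exist for all finite-energy data \cite{Ab09}. They are unique and depend continuously on the data \cite{GMT}. (These papers treat bounded domains, and their proofs simplify on the torus.) Solving \eqref{H} from one kick to the next therefore yields an admissible solution.

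\item For immiscible fluids with a sharp interface, let $\phi\in\{s_-,s_+\}$ and $j=0$. Let $P$ be the mass of the interface varifold $\mathcal V$ (see \cite{Ab07}), and let $\Sigma=\sigma\int(I-\mathbf n\otimes\mathbf n)\dd\mathcal V$. Then \eqref{GEO} holds for every $\ell$. Non-anticipating varifold solutions that satisfy \eqref{EIN} are thus admissible for all $\ell>0$. We do not discuss their existence.
\end{enumerate}
\end{remark}

\subsection{Energy estimates}

At time $n$, the energy increases by $(u(n^-),\eta_n)+\frac12\norm{\eta_n}^2$. By (v), this increment has mean $\beta=\frac12\sum_ib_i^2$. Summing \eqref{EIN} over consecutive intervals, we obtain
\begin{equation}\label{MEAN}
\E E(t)+\E\int_0^t\nu\norm{\nabla u}^2+\ell^{-2}\norm{j}^2\dd\tau\le\E E(0)+\beta t .
\end{equation}
The next lemma compares an admissible solution with a single-phase solution.

\begin{lemma}\label{LEM:REL}
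Let $s$ be a time from which \eqref{EIN} holds and at which $u(s)\in H^1$. Let $v$ be the single-phase solution with $v(s)=u(s)$, driven by the same kicks as $u$. For $t>s$, set $\Gamma=\exp\big((2+C_0)\int_s^t\norm{\nabla v}_\infty\dd\tau\big)$. Then
\begin{align}
\sigma P(t)+\int_s^t\nu\norm{\nabla(u-v)}^2+\ell^{-2}\norm{j}^2\dd\tau&\le\Gamma\,\sigma P(s),\label{REL1}\\
\nu^2\int_s^t\norm{\nabla(u-v)}^2\dd\tau&\le\Gamma\int_s^t\norm{g}_{-1}^2\dd\tau .\label{REL2}
\end{align}
\end{lemma}

\begin{proof}
Let $z=u-v$ and $y=\frac12\norm{z}^2+\sigma P$. These quantities are not affected by the kicks. It therefore suffices to estimate $y$ on a subinterval $[t_0,t_1]$ that contains no kick in its interior, where $t_0=s$ or $t_0\in\N$.

We test the momentum equation with $v$. This is possible because $v$ is smooth for $\tau>t_0$, and the endpoint is reached by weak continuity and \eqref{SMOOTH}. We subtract the result from the sum of \eqref{EIN} and the energy equality for $v$. This yields
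\begin{align*}
y(t_1)+\int_{t_0}^{t_1}\nu\norm{\nabla z}^2+\ell^{-2}\norm{j}^2\dd\tau
&\le y(t_0)+\int_{t_0}^{t_1}\Big(\int_\T\nabla v:\mathrm d\Sigma-\iota\int_\T\nabla v:(z\otimes z)\dd x\Big)\dd\tau\\
&\le y(t_0)+(2+C_0)\int_{t_0}^{t_1}\norm{\nabla v}_\infty\,y\dd\tau .
\end{align*}
Gronwall's lemma gives \eqref{REL1}.

For \eqref{REL2}, we may assume that the right-hand side is finite. By \ref{A1}, we then have $\partial_tz\in L^2(H^{-1})$, so that $z$ can be used as a test function. We obtain
\[
\frac{\mathrm d}{\mathrm d\tau}\norm{z}^2+\nu\norm{\nabla z}^2\le2\norm{\nabla v}_\infty\norm{z}^2+\nu^{-1}\norm{g}_{-1}^2 ,
\]
and Gronwall's lemma applies again.
\end{proof}

\section{Lagrangian chaos of the single-phase flow}\label{SEC:CHAOS}

Let $v$ be the single-phase solution with $v(0)=w$. Then $w_n=v(n)$ is the Markov chain $w_{n+1}=S_1w_n+\eta_{n+1}$, and we denote its law and expectation by $\PP_w$ and $\E_w$. We have $\norm{S_1w}\le e^{-\nu}\norm{w}$, and $S_1$ is continuous and compact. The Krylov--Bogolyubov argument therefore yields a stationary measure $\pi$ with $\int\norm{w}\dd\pi<\infty$. By \eqref{SMOOTH} and \ref{P2}, every transition probability is equivalent to $\gamma$. Hence
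\begin{equation}\label{EQUIV}
\pi\text{ is equivalent to }\gamma,\quad\text{and the stationary law of }(w_0,w_1)\text{ is equivalent to }\gamma\otimes\gamma .
\end{equation}

For $w\in\CC$, let $X_n$ be the flow map of $v$ from time $0$ to time $n$. We set
\[
U_nf=f\circ X_n^{-1},\qquad B_n(x)=DX_n(x)^{-\top}.
\]
The map $X^w:=X_1$ is a deterministic, continuous function of $w$. It acts on $\T\times\Gr_l$ by $(x,Y)\mapsto(X^w(x),DX^w(x)^{-\top}Y)$.

\begin{lemma}\label{LEM:RIG}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $G\in L^2(\T\times\T)$ is invariant under $X^w\times X^w$ for all $w\in\CC$, then $G$ is constant.
\item For $0<l<d$, no probability measure on $\T\times\Gr_l$ with first marginal $\mathrm dx$ is invariant under $X^w$ for all $w\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=\tau e_i$ with $\tau\in\R$, we have $S_tw=\tau e^{-\nu|k_i|^2t}e_i$. Thus the maps $X^w$ include the whole flow of each $e_i$. The infinitesimal form of either invariance is linear in the generating field, so it holds for every $e\in\CC$. Note that every constant field and every linear divergence-free field on a small ball extends to an element of $\CC$ supported in a slightly larger ball.

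(a) We have $e(x)\cdot\nabla_xG+e(y)\cdot\nabla_yG=0$ in the sense of distributions. Given $x_0\ne y_0$, we choose $e$ to be an arbitrary constant near $x_0$ and zero near $y_0$, and vice versa. This shows that $\nabla G=0$ off the diagonal. The complement of the diagonal is connected and has full measure.

(b) Suppose that such a measure exists. Choosing $e$ constant on a small ball, we see that over this ball the measure has the form $\mathrm dx\otimes\varrho$. Choosing $e$ linear on the ball, we see that $\varrho$ is invariant under $\mathrm{SL}_d(\R)$. Invariance under rotations forces $\varrho$ to be the uniform measure on $\Gr_l$. But this measure is not invariant under diagonal matrices.
\end{proof}

\begin{proposition}\label{PROP:CHAOS}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For every $\psi\in L^2(\T)$ with mean zero,
\[
\Xi_N(w):=\sup_{\norm{f}\le2}\frac1N\sum_{n=1}^N\E_w(U_nf,\psi)^2\longrightarrow0\quad\text{in }L^1(\pi)\text{ as }N\to\infty .
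\]
\item There is $\lambda>0$ such that
\[
\vartheta_N(w,x):=\sup_{|\xi|=1}\E_w\Big|\frac1N\log|B_N(x)\xi|-\lambda\Big|\longrightarrow0
\quad\text{in }L^1(\pi\otimes\mathrm dx)\text{ as }N\to\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The measure $\pi\otimes\mathrm dx\otimes\mathrm dy$ is stationary for the chain $(w_n,X_n(x),X_n(y))$. Let $\mathcal P$ be the Markov operator of this chain, and let $G\in L^2$ satisfy $\mathcal PG=G$. Then $G$ is almost surely constant along the chain. By \eqref{EQUIV}, this means that
\[
G(w',\cdot)\circ(X^w\times X^w)=G(w,\cdot)\quad\text{in }L^2(\T\times\T)
\quad\text{for $\gamma\otimes\gamma$-almost all }(w,w').
\]
By Fubini's theorem, $G(w',\cdot)$ equals a fixed function $G_0$ for almost all $w'$, and $G_0$ is invariant under $X^w\times X^w$ for almost all $w$. By continuity and \ref{P2}, it is invariant for all $w\in\CC$. Lemma~\ref{LEM:RIG}(a) shows that $G$ is constant. Hence the chain is ergodic.

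We now observe that
\[
\E_w(U_nf,\psi)^2=\iint f(x)f(y)\,\mathcal P^n(\psi\otimes\psi)(w,x,y)\dd x\dd y .
\]
By the mean ergodic theorem, the averages $N^{-1}\sum_{n=1}^N\mathcal P^n(\psi\otimes\psi)$ converge in $L^2$ to $(\int\psi)^2=0$. This proves (a).

(b) By the proof of (a), the chain $z_n=(w_n,X_n(x))$ is ergodic for $\pi\otimes\mathrm dx$. We apply \ref{P3} with $B(w,x)=DX^w(x)^{-\top}$. The integrability condition holds because volume preservation and the energy equality give
\[
\int_\T\log|B(w,x)^{\pm1}|\dd x\le\int_0^1\norm{\nabla S_tw}_1\dd t\le C\norm{w}.
\]
Suppose that $(\varrho_{w,x})$ is an invariant family, and let $\hat\varrho_w=\mathrm dx\,\varrho_{w,x}$. By \eqref{EQUIV}, the map $X^w$ pushes $\hat\varrho_w$ forward to $\hat\varrho_{w'}$ for $\gamma\otimes\gamma$-almost all $(w,w')$. As in (a), $\hat\varrho_w$ is then almost surely equal to a fixed measure that is invariant under every $X^w$. This contradicts Lemma~\ref{LEM:RIG}(b). Hence $\lambda>0$, and for almost all $(w,x)$ and every $\xi\ne0$, the vector $\xi$ is $\PP_w$-almost surely not orthogonal to the top Oseledets eigenspace.

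It remains to prove uniformity in $\xi$. Fix such a pair $(w,x)$ and deterministic unit vectors $\xi_N\to\xi$. Let $\Pi_N$ be the spectral projection of $(B_N^\top B_N)^{1/2N}$ onto the eigenvalues that converge to $e^\lambda$. Almost surely, $\Pi_N\xi_N$ converges to a non-zero vector, and
\[
e^{N(\lambda-o(1))}|\Pi_N\xi_N|\le|B_N\xi_N|\le e^{N(\lambda+o(1))}.
\]
Passing to subsequences, we conclude that $N^{-1}\log|B_N\xi_N|\to\lambda$ in $\PP_w$-probability for \emph{any} deterministic sequence of unit vectors. We choose $\xi_N=\xi_N(w,x)$ measurably such that the supremum defining $\vartheta_N$ is attained up to $1/N$. The variables $N^{-1}\log|B_N\xi_N|$ then converge to $\lambda$ in probability under the stationary law. Their moduli are bounded by Birkhoff averages of the integrable function $\log|B|+\log|B^{-1}|$, so they are uniformly integrable. Therefore they converge in $L^1$, which proves (b).
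\end{proof}

\section{A logarithmic length functional}\label{SEC:LOG}

Let $\chi\in C_c^\infty(\R^d)$ be radial and radially non-increasing, with $\chi=1$ for $|\xi|\le\frac12$ and $\chi=0$ for $|\xi|\ge1$. For $R\ge1$, we define
\[
a_R(\xi)=\int_1^R\chi\Big(\frac\xi r\Big)\frac{\mathrm dr}r,\qquad
Q_R(f)=(a_R(D)f,f),\qquad
W_R(f)=\sum_k\big(1-e^{-|k|^2/R^2}\big)|\hat f(k)|^2 .
\]
If $f$ oscillates on a length scale $L\in(1/R,1)$, then $Q_R(f)$ is roughly $\log(RL)\norm{f}^2$. The quantity $W_R(f)$ measures the part of $f$ on scales below $1/R$. Directly from the definition,
\begin{equation}\label{AR}
0\le a_R\le\log R,\qquad |\xi|\,a_R(\xi)\le R,\qquad
a_R(\xi)=\log\frac R{|\xi|}+\mathrm{const}\quad\text{for }1\le|\xi|\le\frac R2 .
\end{equation}
Moreover, $\nabla a_R$ is bounded in $S^{-1}$ uniformly in $R$. Finally, $W_R(f)$ is the average of $\frac12\norm{f(\cdot+z)-f}^2$ over a centered Gaussian $z$ with covariance $2R^{-2}I$. Hence \eqref{GEO} implies that admissible solutions satisfy
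\begin{equation}\label{WR}
W_R(f(t))\le C\,P(t)/R .
\end{equation}

\subsection{Stability under perturbations of the velocity}

The following lemma is a truncated version of the estimate in \cite{Leg}; see also \cite{MS} for a Littlewood--Paley approach. We include a proof because uniformity in $R$ is essential.

\begin{lemma}\label{LEM:COMM}
There is a constant $C$, independent of $R$, such that all divergence-free $u\in H^1$ and all $f\in L^\infty$ satisfy
\[
\Big|\int_\T f\,u\cdot\nabla a_R(D)f\dd x\Big|\le C\norm{\nabla u}\,\norm{f}_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi_r=\chi(D/r)$. For each $r$, we split $u$ into $u_r^-=\chi_{r/8}u$ and $u_r^+=u-u_r^-$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{align*}
\int_1^R\big|(f,u_r^+\cdot\nabla\chi_rf)\big|\frac{\mathrm dr}r
&\le\norm{f}_\infty\Big(\int_1^R r^2\norm{u_r^+}^2\frac{\mathrm dr}r\Big)^{1/2}
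\Big(\int_1^R r^{-2}\norm{\nabla\chi_rf}^2\frac{\mathrm dr}r\Big)^{1/2}\\
&\le C\norm{f}_\infty\norm{\nabla u}\norm{f}.
\end{align*}
Since $u_r^-\cdot\nabla$ is antisymmetric, we have
\[
2(f,u_r^-\cdot\nabla\chi_rf)=(f,[u_r^-\cdot\nabla,\chi_r]f).
\]
The commutator couples frequencies $k$ and $k'$ only if $|k-k'|\le r/8$ and $\chi(k/r)\ne\chi(k'/r)$. In this case both frequencies have modulus in $[3r/8,9r/8]$. We may thus replace both copies of $f$ on the right-hand side by $f_r=\tilde\chi(D/r)f$. Here $\tilde\chi\in C_c^\infty(\R^d\setminus\{0\})$ is radial and equal to one for $\frac38\le|\xi|\le\frac98$.

Let $\mathsf k_r(z)=r^d\mathsf k(rz)$ be the convolution kernel of $\chi_r$ on $\R^d$. Then
\[
(f_r,[u_r^-\cdot\nabla,\chi_r]f_r)
=\int_\T\int_{\R^d}\nabla\mathsf k_r(z)\cdot\big(u_r^-(x)-u_r^-(x-z)\big)f_r(x)f_r(x-z)\dd z\dd x .
\]
By Young's inequality and symmetry, the modulus of this expression is at most
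\[
\int_\T f_r(x)^2\int_0^1\int_{\R^d}|z|\,|\nabla\mathsf k_r(z)|\,|\nabla u_r^-(x-\theta z)|\dd z\dd\theta\dd x
\le C\int_\T f_r^2\,\mathcal M\mathcal M(\nabla u)\dd x ,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Here we used that $|z||\nabla\mathsf k|$ and $|\mathsf k|$ have integrable, radially decreasing majorants. We integrate with respect to $\mathrm dr/r$, and we apply the maximal inequality in $L^2$ and the Littlewood--Paley inequality in $L^4$. This gives the bound $C\norm{\nabla u}\norm{f}_4^2$.
\end{proof}

\begin{lemma}\label{LEM:STAB}
Let $f$ be weakly continuous on $[t_0,t_1]$ with $|f|\le2$, and let $\partial_tf+\Div(fu)=\Div j$ with $u\in L^2(\bH\cap H^1)$ and $j\in L^2(L^2)$. Let $v$ be a time-dependent field with values in a bounded subset of $\CC$, and let $X$ be its flow map from $t_0$ to $t_1$. Then, for every smooth $\psi$,
\[
\big|Q_R(f(t_1))-Q_R(U_Xf(t_0))\big|+\big|(f(t_1)-U_Xf(t_0),\psi)\big|
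\le C\int_{t_0}^{t_1}\norm{\nabla(u-v)}+R\norm{j}\dd t ,
\]
where $C$ depends only on $\psi$, $t_1-t_0$ and the bounded set. Moreover, with a constant $C_*$ that depends only on $d$ and $\chi$,
\begin{equation}\label{CRUDE}
\big|Q_R(f(t_1))-Q_R(f(t_0))\big|\le C_*\int_{t_0}^{t_1}\norm{\nabla u}+R\norm{j}\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t$ be the flow map of $v$ from $t$ to $t_1$, and let $\tilde f(t)=f(t)\circ Y_t^{-1}$. Since $\partial_tY_t+(v\cdot\nabla)Y_t=0$, we have
\[
\partial_t\tilde f+\Div(\tilde f\tilde z)=\Div\tilde\jmath,
\qquad \tilde z=\big(DY_t\,(u-v)\big)\circ Y_t^{-1},\quad \tilde\jmath=(DY_t\,j)\circ Y_t^{-1}.
\]
The field $\tilde z$ is divergence-free, and we have $\norm{\tilde z}_{H^1}\le C\norm{\nabla(u-v)}$ and $\norm{\tilde\jmath}\le C\norm{j}$. This gives the bound for the term involving $\psi$. As $a_R(D)$ has finite rank, the function $Q_R(\tilde f)$ is absolutely continuous, with
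\[
\frac{\mathrm d}{\mathrm dt}Q_R(\tilde f)=2\int_\T(\tilde f\tilde z-\tilde\jmath)\cdot\nabla a_R(D)\tilde f\dd x .
\]
We apply Lemma~\ref{LEM:COMM} and the bound $\norm{\nabla a_R(D)\tilde f}\le2R$, which follows from \eqref{AR}. The choice $v=0$ gives \eqref{CRUDE}.
\end{proof}

\subsection{Decay under random stretching}

\begin{lemma}\label{LEM:DRIFT}
Let $\mathcal X$ be a bounded set of smooth volume-preserving diffeomorphisms of $\T$. There is a constant $C$, depending only on $\mathcal X$, with the following property. Let $\mathfrak p$ be a measure on $\mathcal X$ with mass at most one, and set
\[
\kappa(x)=\min_{|\xi|=1}\int\log|DX(x)^{-\top}\xi|\dd\mathfrak p(X).
\]
Then all $R\ge1$ and all real $f\in L^2(\T)$ satisfy
\[
\int\big(Q_R(U_Xf)-Q_R(f)\big)\dd\mathfrak p(X)
\le-\int_\T(\kappa-2)f^2\dd x+C\big(W_R(f)+\norm{f}_{H^{-1/4}}^2\big).
\]
\end{lemma}

\begin{proof}
All bounds in this proof are uniform in $R$ and $\mathfrak p$. The symbols $a_R-a_R(0)$ grow at most logarithmically, so they are bounded in $S^{1/2}$. The constant $a_R(0)$ does not contribute to the left-hand side. By \ref{P4}, the left-hand side therefore equals $\operatorname{Re}(\Op(\mathsf b)f,f)+O(\norm{f}^2_{H^{-1/4}})$, where
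\[
\mathsf b(x,\xi)=\int\big(a_R(DX(x)^{-\top}\xi)-a_R(\xi)\big)\dd\mathfrak p(X).
\]
Since $\nabla a_R$ is bounded in $S^{-1}$, the symbol $\mathsf b$ is bounded in $S^0$. Let $L\ge1$ be a bound for $|DX^{\pm1}|$ on $\mathcal X$. By \eqref{AR},
\[
\mathsf b(x,\xi)\le-\kappa(x)\qquad\text{for }L\le|\xi|\le R/(2L).
\]
The function $\kappa$ is bounded and Lipschitz continuous. Mollifying it, we find $\tilde\kappa$ in a fixed bounded subset of $C^\infty(\T)$ with $|\tilde\kappa-\kappa|\le1$. If $C_1$ is large enough, depending only on $\mathcal X$, then the symbol
\[
\mathsf c=-\mathsf b-\tilde\kappa+1+C_1\big(1-e^{-|\xi|^2/R^2}\big)+C_1\langle\xi\rangle^{-1}
\]
is non-negative for all $\xi$. It is also bounded in $S^0$. The sharp G\aa rding inequality for $\mathsf c$ yields the claim.
\end{proof}

\section{Emulsification and persistence of capillarity}\label{SEC:MAIN}

\subsection{The interface cannot remain passive}

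We consider a sequence of admissible solutions, indexed by $q\in\N$, with fixed constants $C_0$ and $V_0$. Each solution has its own parameters $\sigma,\ell$ and comes with numbers $R\ge1$ and $T\in\N$. We suppress the index, and limits refer to $q\to\infty$ unless stated otherwise.

Let $s$ be a random time that is uniformly distributed on $\bigcup_{i=1}^T(i-1,i-\frac12)$ and independent of everything else. We set $n=\lceil s\rceil$ and write $\bP$ and $\bE$ for the joint probability and expectation. Let $v$ be the single-phase solution with $v(s)=u(s)$. Given $K>0$, $N\in\N$ and a bounded Borel set $\cK\subset\CC$, we define the events
\[
\cA=\{\norm{\nabla u(s)}\le K\},\qquad \cB=\{\eta_n,\dots,\eta_{n+N-1}\in\cK\}.
\]
By \ref{P1} and \ref{P2}, there is $K'=K'(K)$ such that
\begin{equation}\label{ONA}
|v(n^-)|_\gamma+\int_s^n\norm{\nabla v}_\infty\dd t\le K'\qquad\text{on }\cA .
\end{equation}
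On $\cA\cap\cB$, the fields $v(t)$ with $n\le t<n+N$ therefore belong to a bounded subset of $\CC$ that depends only on $K$, $N$ and $\cK$.

\begin{proposition}\label{PROP:MAIN}
No such sequence has all of the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\ell R\le1$ and $\big(1+\log R+\E E(0)\big)/T\to0$.
\item $P(s)/R\to0$ in probability.
\item For all $K$, $N$ and $\cK$, we have
$\;\one_{\cA\cap\cB}\int_n^{n+N}\norm{\nabla(u-v)}+R\norm{j}\dd t\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (i)--(iii) hold. Recall that $|f|\le2$.

\smallskip
\textbf{Step 1: Preparations.}
By \eqref{MEAN} and (i), there is a constant $C_1$ such that, for every fixed $N$,
\begin{equation}\label{APR}
\limsup\bE\norm{\nabla u(s)}^2\le C_1,\qquad
\limsup\bE\int_n^{n+N}\norm{\nabla u}^2+R^2\norm{j}^2\dd t\le C_1N .
\end{equation}
Let $\delta\in(0,\frac13)$. We choose $K=K(\delta)$ such that $\limsup\bP(\cA^c)\le\delta$. Whenever $N$ has been chosen, we take $\cK$ with $\gamma(\cK)\ge1-\delta/N$, so that $\bP(\cB^c)\le\delta$.

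On $\cA$, the estimates \eqref{REL1} and \eqref{ONA} give $P(n)\le CP(s)$. Thus $\one_\cA P(n)/R\to0$ in probability. From \eqref{WR}, \eqref{GEO} and $\ell\le1/R$, we deduce by bounded convergence that
\begin{equation}\label{SMALL}
\bE\big[\one_\cA W_R(f(n))\big]\to0,\qquad
\liminf\bE\big[\one_\cA\norm{f(n)}^2\big]\ge(1-\delta)V_0 .
\end{equation}

Let $\bE'$ and $\bP'$ denote conditioning on $s$ and $\FF_n$. This conditioning fixes $f(n)$, the event $\cA$, and $h=v(n^-)$. On $\cA$, the field $w=v(n)=h+\eta_n$ then has the law $\gamma_h$ with $|h|_\gamma\le K'$. Given $w$, the process $v(n+\cdot)$ has the law $\PP_w$. We use the symbols $X_i$, $U_i$ and $B_i$ of Section~\ref{SEC:CHAOS} for this process. By \eqref{EQUIV} and \eqref{CM}, any Borel sets $Y_N\subset\CC$ satisfy
\begin{equation}\label{UAC}
\lim_{N\to\infty}\pi(Y_N)=0\quad\Longrightarrow\quad
\lim_{N\to\infty}\ \sup_{|h|_\gamma\le K'}\gamma_h(Y_N)=0 .
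\end{equation}

\smallskip
\textbf{Step 2: The large scales are mixed.}
Let $\psi$ be smooth with mean zero and $\norm{\psi}=1$. Since $n$ is uniformly distributed on $\{1,\dots,T\}$,
\[
\bE(f(n),\psi)^2=\frac1N\sum_{i=1}^N\bE(f(n+i),\psi)^2+O(N/T).
\]
By Lemma~\ref{LEM:STAB} and (iii), we have $\one_{\cA\cap\cB}\,(f(n+i)-U_if(n),\psi)\to0$ in probability for $1\le i\le N$. With the function $\Xi_N$ from Proposition~\ref{PROP:CHAOS}(a), it follows that
\[
\limsup\bE(f(n),\psi)^2\le8\delta+\sup_{|h|_\gamma\le K'}\int\Xi_N\dd\gamma_h .
\]
Since $0\le\Xi_N\le4$, Proposition~\ref{PROP:CHAOS}(a) and \eqref{UAC} show that the last term tends to zero as $N\to\infty$. As $\delta$ is arbitrary, we obtain $\bE(f(n),\psi)^2\to0$. We apply this to each real Fourier mode. Because $f$ has mean zero and is bounded in $L^2$, we conclude that
\begin{equation}\label{MIX}
\bE\norm{f(n)}_{H^{-1/4}}^2\to0 .
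\end{equation}

\smallskip
\textbf{Step 3: The length scale decreases at a fixed rate.}
We fix $\delta$ and $K$ as in Step~1. Let
\[
Y_N=\Big\{w\in\CC:\int_\T\vartheta_N(w,x)\dd x>\delta\Big\}.
\]
By Proposition~\ref{PROP:CHAOS}(b) and \eqref{UAC}, we can fix $N\ge1/\delta$ such that $\gamma_h(Y_N)\le\delta$ whenever $|h|_\gamma\le K'$. We then fix $\cK$ and set $\cG=\cA\cap\cB\cap\{w\notin Y_N\}$. Then $\bP'(\cG)\ge1-2\delta$ on $\cA$, and $\limsup\bP(\cG^c)\le3\delta$. We consider the increments
\[
\Delta=Q_R(f(n+N))-Q_R(f(n)),\qquad \Delta_0=Q_R(U_Nf(n))-Q_R(f(n)).
\]
The average of $\Delta$ over $n$ is a telescoping sum, and $0\le Q_R(f)\le4\log R$. Hence, by (i),
\begin{equation}\label{TELE}
|\bE\Delta|\le4N\log R/T\to0 .
\end{equation}
By \eqref{CRUDE} and \eqref{APR}, we have $\limsup\bE\Delta^2\le2C_*^2C_1N^2$. Therefore
\begin{equation}\label{BAD}
\limsup\bE\big[\one_{\cG^c}|\Delta|\big]\le C_2N\sqrt\delta,
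\end{equation}
where $C_2$ is independent of $\delta$ and $N$. On $\cG$, the increment $\Delta_0$ is bounded uniformly in $q$, as can be seen by applying \eqref{CRUDE} to the transport by $v$. Moreover, $\one_\cG(\Delta-\Delta_0)\to0$ in probability by Lemma~\ref{LEM:STAB} and (iii). Since these variables are bounded in $L^2$, we obtain
\begin{equation}\label{GOOD}
\bE\big[\one_\cG(\Delta-\Delta_0)\big]\to0 .
\end{equation}

It remains to estimate $\bE[\one_\cG\Delta_0]$. On $\cA$, we apply Lemma~\ref{LEM:DRIFT} to $f(n)$ and to the measure $\mathfrak p=\bP'(\cG\cap\{X_N\in\cdot\,\})$. This measure is carried by a bounded set of diffeomorphisms that does not depend on $q$. For every unit vector $\xi$, the definition of $\vartheta_N$ gives
\[
\bE'\big[\one_\cG\log|B_N(x)\xi|\big]\ge N\lambda(1-2\delta)-N\int_{\CC\setminus Y_N}\vartheta_N(w,x)\dd\gamma_h(w).
\]
The same lower bound thus holds for $\kappa(x)$. Since $f^2\le4$, the definition of $Y_N$ yields
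\[
\int_\T\kappa\,f(n)^2\dd x\ge N\lambda(1-2\delta)\norm{f(n)}^2-4N\delta .
\]
Consequently, on $\cA$ we have
\[
\bE'[\one_\cG\Delta_0]\le-N\lambda(1-2\delta)\norm{f(n)}^2+4N\delta+8
+C\big(W_R(f(n))+\norm{f(n)}^2_{H^{-1/4}}\big),
\]
where $C$ is independent of $q$. We take expectations and use \eqref{SMALL}--\eqref{GOOD}, except for \eqref{UAC}, which is no longer needed. After division by $N\ge1/\delta$, we arrive at
\[
0\le-\lambda V_0(1-2\delta)(1-\delta)+12\delta+C_2\sqrt\delta .
\]
This is false for small $\delta$.
\end{proof}

\subsection{The main theorems}

We can now prove the two results announced in the introduction. In both of them, the constant $c$ depends only on $d$, $\iota$, $\nu$, $(b_i)$, $C_0$ and $V_0$.

\begin{theorem}[Taylor's bound]\label{THM:1}
Suppose that \ref{A1}--\ref{A2} hold. There is $c>0$ such that, for $0<\ell\le\sigma\le1$, every $(\sigma,\ell)$-admissible solution satisfies
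\[
\frac1T\int_0^T\PP\big(\sigma P(t)\ge c\big)\dd t\ge c
\qquad\text{for all integers }T\ge\frac1c\Big(1+\log\frac1\sigma+\E E(0)\Big).
\]
In particular, under \ref{S1}, this holds for the weak solutions of \eqref{H} described in Remark~\textup{\ref{REM:EX}} whenever $\varepsilon\le\sigma\le1$ and $M\le\sigma^2$.
\end{theorem}

\begin{proof}
Suppose that the assertion fails for $c=1/q$, for every $q\in\N$. We consider the corresponding sequence of solutions and times $T$, and we set $R=1/\sigma$. Then condition (i) of Proposition~\ref{PROP:MAIN} holds. Condition (ii) holds because $\bP(\sigma P(s)\ge1/q)\le2/q$. On $\cA\cap\cB$, the integral $\int_s^{n+N}\norm{\nabla v}_\infty\dd t$ is bounded independently of $q$. Since $R\le1/\ell$, estimate \eqref{REL1} gives
\[
\int_n^{n+N}\norm{\nabla(u-v)}^2+R^2\norm{j}^2\dd t\le C\sigma P(s)\qquad\text{on }\cA\cap\cB .
\]
Thus (iii) holds as well, which contradicts Proposition~\ref{PROP:MAIN}.
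\end{proof}

\begin{theorem}[Persistence of the capillary force]\label{THM:2}
Suppose that \ref{A1}--\ref{A2} hold. There is $c>0$ such that, for all $\sigma>0$ and $0<\ell\le c$, every $(\sigma,\ell)$-admissible solution satisfies
\[
\frac1T\int_0^T\E\big[\ell P(t)+\norm{g(t)}_{-1}^2\big]\dd t\ge c
\qquad\text{for all integers }T\ge\frac1c\Big(\log\frac1\ell+\E E(0)\Big).
\]
\end{theorem}

\begin{proof}
Suppose that the assertion fails for $c=1/q$, for every $q\ge3$. We set $R=q^{-1/2}/\ell$. Then $1\le R\le1/\ell$ and $\log(1/\ell)\ge1$, so condition (i) of Proposition~\ref{PROP:MAIN} holds. Condition (ii) follows from $\bE P(s)/R\le2q^{-1/2}$. By \eqref{MEAN},
\[
\bE\int_n^{n+N}R^2\norm{j}^2\dd t=\frac1q\,\bE\int_n^{n+N}\ell^{-2}\norm{j}^2\dd t\to0 .
\]
Furthermore, $\bP(n+N>T)\to0$ and
\[
\bE\Big[\one_{\{n+N\le T\}}\int_s^{n+N}\norm{g}_{-1}^2\dd t\Big]\le\frac{N+1}q .
\]
Hence \eqref{REL2} yields (iii), and we again contradict Proposition~\ref{PROP:MAIN}.
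\end{proof}

\begin{corollary}[Sharp interfaces]\label{COR}
Let $\sigma>0$, and consider a solution that is $(\sigma,\ell)$-admissible for every $\ell>0$. Then, with the constant $c$ of Theorem~\textup{\ref{THM:2}},
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E\norm{g(t)}_{-1}^2\dd t\ge c .
\]
\end{corollary}

\begin{proof}
It suffices to consider integers $T$. For large $T$, Theorem~\ref{THM:2} applies with $\ell=T^{-2}$. By \eqref{MEAN}, we have $\ell\,\E P(t)\le(\E E(0)+\beta T)/(\sigma T^2)$ for $t\le T$, and this tends to zero.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $u(0)\in\CC$ is fixed and $P(0)$ stays bounded as $\sigma\to0$, then \eqref{REL1} shows that, on every bounded time interval, $\sigma P\to0$ and $u$ converges to the single-phase solution. Theorem~\ref{THM:1} shows that the first convergence fails on long time intervals. It also applies to every statistically stationary solution with finite mean energy.

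\item Consider \eqref{H} with $\max\{\varepsilon,\sqrt M\}=o(\sigma)$ as $\sigma\to0$. If the long-time mean of the capillary energy stays bounded, then Theorem~\ref{THM:2} shows that the mean square of the capillary force stays bounded away from zero.

\item The homogeneous state $\phi\equiv m$, together with a single-phase velocity, solves \eqref{H} with $g=0$ and $\sigma P=\sigma F(m)/\varepsilon$. Hence a condition of the form $\varepsilon\lesssim\sigma$ is necessary in Theorem~\ref{THM:1}, and the term $\ell P$ cannot be omitted in Theorem~\ref{THM:2}.
\end{enumerate}
\end{remark}

\begin{remark}\label{REM:END}
We do not prove a matching upper bound $P\lesssim1/\sigma$ for $\varepsilon\ll\sigma$. Our constants come from a contradiction argument, and their dependence on the Reynolds number is not quantified. The results therefore say nothing about the Kolmogorov--Hinze scale of drops in the inertial range. The three-dimensional Navier--Stokes equations are excluded because the proof needs a globally smooth single-phase flow. Unequal densities or viscosities are not treated, and neither are containers with walls and dynamic boundary conditions as in \cite{KPSY}.
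\end{remark}

\end{document}
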